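# Logarithmically many Fox colorings distinguish the arcs of a prime alternating diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Guo, Montoya-Vega, Mukherjee and Przytycki proved that the arcs of a reduced alternating diagram of a prime link can be distinguished by $s$ Fox colorings, where $s$ is the minimal number of generators of the first homology of the double branched cover. We prove that $\log_2 s+O(1)$ colorings suffice, and that $\log_3 s+O(1)$ suffice for knots. Both bounds extend to virtual diagrams, where they are sharp up to the additive constant. The logarithmic order is optimal already for classical knots.

## 1. Introduction

The group $\mathrm{Col}(D)$ of a link diagram $D$ is the abelian group generated by the arcs, with a relation $2b=a+c$ at each crossing with over-arc $b$ and under-arcs $a,c$. A Fox $n$-coloring is a homomorphism $\mathrm{Col}(D)\to\mathbb Z/n$. The same definitions apply to virtual diagrams, with virtual crossings ignored.

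Regard $D$ as a 4-regular graph whose vertices are the classical crossings. Call $D$ **prime** if it has at least two classical crossings, every link component meets one, and this graph is 4-edge-connected. The prime alternating classical diagrams are exactly the reduced alternating diagrams of non-split prime links (see [11]).

For a prime alternating diagram,
$$\mathrm{Col}(D)\cong\mathbb Z\oplus A,\qquad A\cong\mathbb Z/n_1\oplus\dots\oplus\mathbb Z/n_s,\qquad n_{i+1}\mid n_i,\quad n_s>1 .$$
Here $|A|=\det D$. In the classical case $A$ is the first homology of the double branched cover. Let $\operatorname{sep}(D)$ be the least number of Fox $n_1$-colorings such that any two arcs get different colors in at least one of them. Allowing other moduli does not change this number.

### Previous results

Harary and Kauffman [8] conjectured that if a reduced alternating knot diagram has prime determinant $p$, then every nontrivial $p$-coloring distinguishes all arcs. Mattman and Solis [10] proved this, and Cheng [5] extended it to virtual knots of prime determinant.

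Asaeda, Przytycki and Sikora [1] conjectured that the arcs of every prime alternating classical diagram are distinct in $\mathrm{Col}(D)$. Bakshi, Guo, Montoya-Vega, Mukherjee and Przytycki [3] proved this in the quantitative form
$$\operatorname{sep}(D)\le s .$$
To my knowledge this is the best known bound in terms of $s$. They also asked whether the conjecture of [1] holds for virtual links of non-prime determinant.

### New results

**Theorem A.** *Let $D$ be a prime alternating diagram, classical or virtual. Its arcs are distinct in $\mathrm{Col}(D)$, and the following hold.*

1. $\operatorname{sep}(D)\le 6\log_2 s+34$.
2. *If $q\ge2$ is an integer and $\det D$ has no prime factor smaller than $q$, then*
$$\operatorname{sep}(D)\le \log_q s+C_q,$$
*where $C_q$ depends only on $q$.*

*In particular $\operatorname{sep}(D)\le\log_2 s+C_2$ always, and $\operatorname{sep}(D)\le\log_3 s+C_3$ for knots.*

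**Theorem B.** *Each of the following classes contains prime alternating diagrams with arbitrarily large $s$ and $\operatorname{sep}(D)\ge\log_m(s/15)$:*

1. *virtual links, with $m=2$;*
2. *virtual knots, with $m=3$;*
3. *classical knots, with $m=21$.*

Thus the correct order of growth in the theorem of [3] is $\log s$. The explicit bound A(1) is smaller than $s$ for all $s\ge71$. The first assertion of Theorem A answers the question about virtual links. I do not determine the best coefficient of $\log s$ for classical diagrams.

Given [3], random colorings easily give a bound logarithmic in the number of crossings. That number is not bounded in terms of $s$, however, and an arbitrary subset of $A$ may need $s$ characters to separate it. Our main step is to show that only polynomially many (in $m$ and $s$) elements of order dividing $m$ are differences of two arcs.

**Sources of ideas.** The digraph model and the use of a maximum principle appear in [4, 5, 10]. The undirected analogue of the distinctness of arcs is the injectivity of the Abel–Jacobi map of a bridgeless graph [2]. The functions $E_k$ in Section 3 form a tropical segment in a linear system, as in [7]. Lemma 4.1 borrows the idea of unbreakable sets from algorithms for cut problems [6]. The sampling in Proposition 4.3 is in the spirit of [9]. The proofs do not rely on results from these papers.

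## 2. Eulerian digraphs and potentials

Direct each edge of an alternating diagram from its overcrossing end to its undercrossing end. Identify each arc with the unique crossing it passes over. We obtain a digraph in which all in-degrees and out-degrees are 2. The relation at a vertex $v$ is $2v=u+u'$, where $u,u'$ are the in-neighbors of $v$.

Conversely, every such digraph comes from an alternating virtual diagram. It comes from a classical diagram if it embeds in the sphere with incoming and outgoing edges alternating around each vertex.

Sections 2–5 apply more generally. Let $G$ be a finite digraph with vertex set $V$, $|V|\ge2$, in which every vertex has equal in-degree and out-degree. For $S\subseteq V$, let $d(S)$ be the number of edges leaving $S$. It equals the number entering $S$. We assume
$$d(S)\ge2\qquad\text{for }\emptyset\ne S\subsetneq V. \tag{1}$$
For a diagram this is primeness. In particular $G$ is strongly connected.

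An edge $e$ has tail $e^-$ and head $e^+$. For a function $f$ on $V$ put
$$\nabla f(e)=f(e^-)-f(e^+),\qquad \Delta f(v)=\sum_{v\to u}\bigl(f(v)-f(u)\bigr),\qquad \Delta^*f(v)=\sum_{u\to v}\bigl(f(v)-f(u)\bigr).$$
The sums run over edges. The operators $\Delta$ and $\Delta^*$ are adjoint. Over $\mathbb R$, each has the constants as its kernel and the functions of sum zero as its image.

We use the usual **maximum principle**, also for vector-valued functions. If $R\subsetneq V$ and $\Delta f=0$ on $R$, then $f(R)$ lies in the convex hull of the values of $f$ at the heads of the $d(R)$ edges leaving $R$. The same holds for $\Delta^*$, with the tails of the edges entering $R$.

Identify a vertex with its indicator function. Let $\mathbb Z^V_0$ be the group of integer functions of sum zero, and set
$$A=\mathbb Z_0^V/\Delta\mathbb Z^V .$$
This group is finite. Let $s$ be its minimal number of generators.

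For a diagram, $\Delta v=2v-u-u'$. So $\mathrm{Col}(D)=\mathbb Z^V/\Delta\mathbb Z^V$, and $A$ is the group of Section 1. Write $\mathbb T=\mathbb R/\mathbb Z$. Characters $A\to\mathbb T$ take values in $\frac1{n_1}\mathbb Z/\mathbb Z$, and they are the same as Fox $n_1$-colorings modulo constant colorings.

A **difference** is an element of $A$ represented by $a-b$ for distinct vertices $a,b$. Thus $\operatorname{sep}$ is the least $t$ for which some homomorphism $A\to\mathbb T^t$ is nonzero on every difference.

**Lemma 2.1.** *Let $a\ne b$, and let $g:V\to\mathbb R$ satisfy $\Delta g=a-b$.*

1. $g(b)\le g\le g(a)$.
2. $|\nabla g(e)|<1$ *for every edge $e$.*
3. *Each of $a,b$ is the tail of an edge with $\nabla g\ne0$.*
4. *If $m\geq1$ is an integer and $mg$ is integer-valued, then $d(\{mg>k\})\le m$ for every integer $k$.*

*Proof.* Let $c$ be such that $S=\{g>c\}$ is nonempty and proper. Since in-degrees equal out-degrees,
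$$\sum_{v\in S}\Delta g(v)=\sum_{e\text{ enters }S}\bigl(g(e^+)-c\bigr)+\sum_{e\text{ leaves }S}\bigl(c-g(e^+)\bigr).$$
The first sum on the right has $d(S)\ge2$ terms, all positive. The second sum is nonnegative. So the left side is positive, which forces $a\in S$ and $b\notin S$, and it equals 1. This proves (1).

It also shows that each term of the first sum is less than 1. Taking $c=g(e^-)$ proves (2) when $g(e^+)>g(e^-)$. For the opposite sign use $-g$.

For (4), take $c=k/m$. Each term of the first sum is then at least $1/m$. Finally, (3) holds because $\Delta g$ is nonzero at $a$ and $b$. ∎

Every edge $e$ defines a character of $A$ by
$$\chi_e(y)=\nabla g(e)\bmod 1,\qquad\text{where }\Delta g=y .$$
These characters have trivial common kernel, since a function with integer gradients is integer-valued up to a constant.

By Lemma 2.1(2) and (3), every difference is nonzero under some $\chi_e$. **This proves the first assertion of Theorem A.** Primeness is also necessary for a connected diagram: if $d(S)=1$, then $\Delta\mathbf 1_S=a-b$ for some $a\ne b$.

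For each difference $x$, fix a representation $x=a_x-b_x$, and call $a_x,b_x$ the **poles** of $x$. For $m\ge2$, let $X_m\subseteq A$ be the set of differences with $mx=0$. For $x\in X_m$, fix a **potential**
$$f_x:V\to\mathbb Z,\qquad \Delta f_x=m(a_x-b_x).$$
Lemma 2.1 gives
$$|\nabla f_x|<m,\qquad d(\{f_x>k\})\le m\quad(k\in\mathbb Z). \tag{2}$$

Call an edge $e$ **active** for $x$ if $\nabla f_x(e)\ne0$. By (2), this is equivalent to $\chi_e(x)\ne0$. Together with Lemma 2.1(3), this gives the following.

**Lemma 2.2.** *If $x\in X_m$ lies in the subgroup generated by $x_1,\dots,x_j\in X_m$, then each pole of $x$ is the tail of an edge active for some $x_i$.* ∎

## 3. There are few differences of small order

Fix $m\ge2$ and a nonempty set $X\subseteq X_m$. Put
$$H=\langle X\rangle,\qquad r=\lfloor\log_2|H|\rfloor,\qquad\text{so that } 1\le r\le s\log_2 m .$$
Choose $x_1,\dots,x_r\in X$ generating $H$. Choose edges $e_1,\dots,e_r$ whose characters have trivial common kernel on $H$. Repetitions are allowed. Both choices can be made greedily, since each step at least doubles a subgroup or at least halves a kernel.

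Choose real functions $h_i$ with $\Delta^*h_i=e_i^--e_i^+$. If $\Delta g=a-b$, adjointness gives
$$h_i(a)-h_i(b)=\nabla g(e_i).$$
By Lemma 2.1(2), we may therefore add constants so that
$$\Phi=(h_1,\dots,h_r):V\to[-\tfrac12,\tfrac12]^r .$$
Let $Z_0$ be the set of ends of the edges $e_i$. Then $|Z_0|\le2r$, and $\Delta^*\Phi=0$ outside $Z_0$.

**Lemma 3.1.** *Suppose the poles of the elements of $X$ can be partitioned into $K$ classes, on each of which every $h_i$ varies by less than $1/(2m)$. Then $|X|\le K^2$.*

*Proof.* The vector $\Phi(a_x)-\Phi(b_x)$ lies in $\frac1m\mathbb Z^r$. It determines $x$, because it reduces modulo 1 to $(\chi_{e_i}(x))_i$. It is in turn determined by the classes of $a_x$ and $b_x$. ∎

**Lemma 3.2.** *Let $(\mu_k)$ be a finite sequence of measures, each a sum of $m$ unit point masses in $[-\frac12,\frac12]^r$. Suppose that $k\mapsto\int\psi\,d\mu_k$ is a convex sequence for every convex $\psi:\mathbb R^r\to\mathbb R$. Then the union of the supports can be partitioned into at most $131m^4r$ sets of Euclidean diameter less than $1/(2m)$.*

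*Proof.* Put $\rho=1/(8m)$. Let $Y$ be a maximal subset of the union with pairwise distances at least $2\rho$. Every point of the union is at distance less than $2\rho$ from $Y$, so it suffices to bound $|Y|$.

For $y\in Y$ put
$$\beta_y(z)=\max(0,\rho^2-|z-y|^2),\qquad u_y(k)=\int\beta_y\,d\mu_k .$$
The functions $\beta_y$ are nonzero on disjoint open balls. Hence, for $Y'\subseteq Y$, the function
$$\psi_{Y'}(z)=|z|^2+\sum_{y\in Y'}\beta_y(z)$$
is the maximum of $|z|^2$ and the affine functions $\rho^2+2\langle y,z\rangle-|y|^2$ for $y\in Y'$. So it is convex. On the cube its values lie in $[0,L]$, where $L=r/4+\rho^2$.

A convex sequence with values in $[0,mL]$ has total variation at most $2mL$. For any signs $\sigma_y=\pm1$, the sequence $\sum_y\sigma_yu_y$ is a difference of two such sequences. Its total variation is therefore at most $4mL$.

For each $k$, at most $2m$ of the numbers $c_y=u_y(k+1)-u_y(k)$ are nonzero. For independent uniform signs,
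$$\mathbb E\Bigl|\sum_y\sigma_yc_y\Bigr|\ge\max_y|c_y|\ge\frac1{2m}\sum_y|c_y| .$$
Summing over $k$ shows that the total variations of the $u_y$ add up to at most $8m^2L$.

Each $u_y$ is at least $\rho^2$ at some index, and all but at most $m$ of them vanish at the first index. Hence
$$|Y|\le m+8m^2L/\rho^2=m+8m^2+128m^4r\le131m^4r .\qquad∎$$

**Proposition 3.3.** *We have $|X|\le2^{18}m^8r^6$. In particular $|X_m|\le2^{18}m^{14}s^6$.*

*Proof.* Take one of the generators $x_i$, with poles $a,b$ and potential $f$. For integers $k\in[f(b),f(a)]$, define
$$E_k=mb+\Delta\min(f,k).$$
This integer function on $V$ has sum $m$. Writing $t_+=\max(t,0)$, we have
$$E_k(v)=m\,[v=a]+\sum_{v\to u}(f(u)-k)_+\qquad\text{if }f(v)\le k,$$
$$E_k(v)=m\,[v=b]+\sum_{v\to u}(k-f(u))_+\qquad\text{if }f(v)\ge k.$$
So $E_k\ge0$. Both formulas apply when $k=f(v)$. Hence $E_{f(v)}(v)>0$ whenever $v$ is the tail of an edge active for $x_i$.

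Let $\mu_k=\sum_vE_k(v)\,\delta_{\Phi(v)}$. For convex $\psi$, adjointness gives
$$\int\psi\,d\mu_k=m\,\psi(\Phi(b))+\sum_v\Delta^*(\psi\circ\Phi)(v)\,\min(f(v),k).$$
For $v\notin Z_0$, Jensen's inequality gives $\Delta^*(\psi\circ\Phi)(v)\le0$, so the term of $v$ is convex in $k$. The values $f(Z_0)$ cut $[f(b),f(a)]$ into at most $2r+1\le3r$ closed intervals. On each interval the terms with $v\in Z_0$ are affine in $k$. So Lemma 3.2 applies on each interval.

Do this for all $r$ generators. By Lemma 2.2, the image under $\Phi$ of every pole of an element of $X$ lies in the support of one of the resulting measures. Lemma 3.1 therefore applies with
$$K\le r\cdot3r\cdot131m^4r<2^9m^4r^3 .$$
The last assertion follows from $r\le sm$. ∎

**Proof of Theorem A(1).** A uniformly random homomorphism $A\to\mathbb T^t$ kills a given element of order $m$ with probability $m^{-t}$. Take $t=\lceil6\log_2s\rceil+33$. The expected number of differences killed is at most
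$$\sum_{m\ge2}2^{18}m^{14}s^6m^{-t}\le2^{18}\sum_{m\ge2}m^{-19}<1 .$$
So some homomorphism kills none. ∎

## 4. Sharper estimates for a fixed order

To obtain the sharp coefficient, we cover the active edges by few sets with small boundary.

**Lemma 4.1.** *Let $x_1,\dots,x_j\in X_m$, with $j\ge1$, and let $Z\subseteq V$ contain their poles. Let $w:V\to[0,\infty)$ satisfy $w\ge1$ on $Z$. Write $w(S)=\sum_{v\in S}w(v)$ and $W=w(V)$. Then there are a set $F$ of edges and a family $\mathcal R$ of subsets of $V\setminus Z$ such that:*

1. $|F|+|\mathcal R|\le200m^2W$;
2. $w(R)+2d(R)\le12m$ *for every $R\in\mathcal R$;*
3. *every edge active for some $x_i$ lies in $F$ or has both ends in one member of $\mathcal R$.*

*Proof.* Put $\lambda(U)=w(U)+2d(U)$. For disjoint sets $S,T$, let $e(S,T)$ count the edges between them in either direction. For $S\subseteq U$ put
$$\lambda_U(S)=w(S)+e(S,V\setminus U).$$
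Then $\lambda_U$ is a measure on $U$ of total mass $\lambda(U)$, and
$$\lambda(S)=\lambda_U(S)+e(S,U\setminus S).$$

*Step 1: partition $V$.* Start with the partition $\{V\}$. As long as possible, split a part $U$ as $S\sqcup T$ with
$$e(S,T)\le2m,\qquad\lambda_U(S)\ge8m,\qquad\lambda_U(T)\ge8m .$$
Suppose $\ell$ splits are made. The sum of $\lambda$ over the final parts is at most $W+4m\ell$. If $\ell\ge1$, every part has $\lambda\ge8m$, so $8m(\ell+1)\le W+4m\ell$. In all cases $4m\ell\le W$.

Thus $\sum_U\lambda(U)\le2W$, and at most $W/2$ edges join different parts. Put these edges in $F$.

*Step 2: select potentials in each part.* Fix a final part $U$. Any real linear combination of the $f_{x_i}$ has zero Laplacian on $U\setminus Z$. By the maximum principle, its restriction to $U$ is determined by its values on $Z\cap U$ and at the heads of the edges leaving $U$. These are at most $\lambda(U)$ vertices.

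So we can select at most $\lambda(U)$ of the potentials whose restrictions to $U$ span the restrictions of all of them. If an edge inside $U$ is active for some $x_i$, then some selected potential has nonzero gradient on it. In total there are at most $2W$ pairs $(U,f)$ with $f$ selected for $U$.

*Step 3: slice along levels.* Fix such a pair. Choose an integer median $k_0$ of $f$ for the measure $\lambda_U$. Then each of the sets $U\cap\{f>k_0\}$ and $U\cap\{f<k_0\}$ has at most half the mass. By (2), each is joined to its complement in $U$ by at most $2m$ edges. Since $U$ cannot be split, each has mass less than $8m$.

Call $k_0$ and the values in $f(Z\cap U)$ *special*. There are at most $16m+1$ special values. For each special $k$, put in $F$ all edges entering or leaving $\{f>k\}$ or $\{f>k-1\}$. This adds at most $4m(16m+1)\le68m^2$ edges.

For each component $J$ of the complement of the special values in $\mathbb R$, put $R=U\cap f^{-1}(J)$ in $\mathcal R$. This adds at most $17m$ sets. Each avoids $Z$ and lies on one side of $k_0$, so
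$$\lambda(R)=\lambda_U(R)+e(R,U\setminus R)\le8m+4m .$$
An edge inside $U$ with $\nabla f\ne0$ either has been put in $F$ or has both ends in one of these sets.

Finally, $|F|+|\mathcal R|\le W/2+2W(68m^2+17m)\le200m^2W$. ∎

**Proposition 4.2.** *For each $m\ge2$ there is a constant $c_m$ such that $|X|\le c_mn^2$ whenever $X\subseteq X_m$ and $\langle X\rangle$ can be generated by $n$ elements. In particular $|X_m|\le c_ms^2$.*

*Proof.* We may assume $X\ne\emptyset$ and use the notation of Section 3. Then $r\le n\log_2m$. Apply Lemma 4.1 to $x_1,\dots,x_r$, with $Z$ the union of $Z_0$ and their poles, and $w=\mathbf 1_Z$. Here $W\le4r$. By Lemma 2.2, every pole of an element of $X$ is the tail of an edge of $F$ or lies in some $R\in\mathcal R$.

On such a set $R$ we have $\Delta^*\Phi=0$. So $\Phi(R)$ lies in the convex hull of at most $d(R)\le6m$ points of the cube. Write each $\Phi(v)$, $v\in R$, as a convex combination of these points, and round the coefficients down to multiples of $1/(12m^2)$. This partitions $R$ into at most $(12m^2+1)^{6m}$ classes, on each of which every $h_i$ varies by less than $1/(2m)$.

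Lemma 3.1 now applies with $K\le800m^2(12m^2+1)^{6m}\,r$. ∎

**Proposition 4.3.** *For each prime $p$ there is a constant $c'_p$ with the following property. For every nonempty $X\subseteq X_p$, some nonzero character of $H=\langle X\rangle$ is nonzero on at most $c'_ps$ elements of $X$.*

*Proof.* Let $N=|X|$ and $n=\dim_{\mathbb F_p}H\le s$. Put
$$Q=(2p)^{6p},\qquad M=6400p^2Q .$$
Since $N\le c_pn^2$, it suffices to find a nonzero character that is nonzero on at most $12pMN/n$ elements of $X$. If $n\le M$, any nonzero character will do. Assume $n>M$.

The characters $\chi_e|_H$ span the dual of $H$. Choose edges $e_1,\dots,e_n$ whose characters form a basis. If some $e_i$ is active for at most $MN/n$ elements of $X$, we are done. Assume this is not the case.

Sample $j=\lceil n/M\rceil\le2n/M$ elements of $X$ uniformly and independently. A given $e_i$ is inactive for all of them with probability at most $(1-M/n)^j<1/2$. So we can fix $x_1,\dots,x_j\in X$ such that at least $n/2$ of the $e_i$ are active for at least one of them.

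Let $Z$ be the set of their poles, and put
$$w(v)=\mathbf 1_Z(v)+\frac jN\,\#\{x\in X: v\text{ is a pole of }x\}.$$
Then $W\le4j\le8n/M$, and Lemma 4.1 gives $|F|+|\mathcal R|\le n/(4Q)$. At least $n/4$ of the $e_i$ therefore lie inside members of $\mathcal R$. So some $R\in\mathcal R$ contains at least $Q$ of them.

At most $w(R)N/j\le12pMN/n$ elements of $X$ have a pole in $R$. For every other $x\in X$ we have $\Delta f_x=0$ on $R$. By the maximum principle, the restrictions of these potentials to $R$ span a real vector space of dimension at most $d(R)\le6p$. Choose a basis from among them.

By (2), the gradients of the basis potentials on an edge inside $R$ form one of at most $(2p-1)^{6p}<Q$ integer vectors. Hence two edges $e_i,e_{i'}$ inside $R$, with $i\ne i'$, have the same vector. The character $\chi_{e_i}-\chi_{e_{i'}}$ is nonzero on $H$, and it vanishes on every $x\in X$ with no pole in $R$. ∎

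## 5. Proof of Theorem A(2)

Write $A[p]=\{y\in A:py=0\}$.

**Lemma 5.1.** *Let $p$ be prime and $p^t\ge2c'_ps$. There is a probability distribution on homomorphisms $\theta_p:A[p]\to\mathbb T^t$ such that $\theta_p$ never kills an element of $X_p$, and*
$$\Pr[\theta_p(y)=0]\le2p^{-t}\qquad\text{for every nonzero }y\in A[p].$$

*Proof.* Every nonzero subspace $L\subseteq A[p]$ has a hyperplane that contains all but at most $c'_ps$ elements of $X_p\cap L$. This is clear if $X_p\cap L$ does not span $L$, and otherwise it is Proposition 4.3. So there is a complete flag
$$0=L_0\subset L_1\subset\dots\subset A[p]$$
with $|X_p\cap(L_i\setminus L_{i-1})|\le c'_ps$ for each $i$.

Extend $\theta_p$ along the flag. There are $p^t$ extensions from $L_{i-1}$ to $L_i$, and each $y\in L_i\setminus L_{i-1}$ is killed by exactly one of them. So at least $p^t/2$ extensions kill no element of $X_p\cap(L_i\setminus L_{i-1})$. Choose uniformly among these. Both assertions follow. ∎

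Suppose $|A|$ has no prime factor smaller than $q$. Let $t=\lceil\log_qs\rceil+C$, where the integer $C$ will be large in terms of $q$ only.

For each prime $p$ with $q\le p<q^2$ we have $p^t\ge2^Cs$, so Lemma 5.1 applies. Choose the maps $\theta_p$ independently. Together they define a homomorphism on
$$A_0=\bigoplus_{q\le p<q^2}A[p].$$
It extends to $A$ because $\mathbb T^t$ is divisible. Let $\theta:A\to\mathbb T^t$ be a uniformly random extension.

Let $x\in A$ have order $m$. The order $m_0$ of $\langle x\rangle\cap A_0$ is the product of the primes $p<q^2$ dividing $m$. If $\theta(x)=0$, then $\theta_p((m/p)x)=0$ for each prime $p\mid m_0$. The latter event has probability at most $2^{q^2}m_0^{-t}$.

Given its restriction to $A_0$, the map $\theta$ is a fixed extension plus a uniformly random homomorphism $A/A_0\to\mathbb T^t$. The image of $x$ in $A/A_0$ has order $m/m_0$. So $\theta(x)$ is then uniform on a set of size $(m/m_0)^t$. Therefore
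$$\Pr[\theta(x)=0]\le2^{q^2}m^{-t}.$$

A difference of order less than $q^2$ has prime order, so $\theta$ never kills it. For the other orders we use
$$m^{-t}\le s^{-2}m^{-C}\quad(m\ge q^2),\qquad m^{-t}\le s^{-6}m^{-C}\quad(m\ge q^6).$$
By Propositions 4.2 and 3.3, the expected number of differences killed is at most
$$2^{q^2}\Bigl(\sum_{q^2\le m<q^6}c_m\,m^{-C}+2^{18}\sum_{m\ge q^6}m^{14-C}\Bigr).$$
This is less than 1 when $C$ is large in terms of $q$. So Theorem A(2) holds with $C_q=C+1$.

For a knot, classical or virtual, the Fox relations modulo 2 identify all arcs. Hence $|A|$ is odd, and we may take $q=3$. ∎

**Remark.** The proofs use only the Eulerian condition and (1). Replacing each edge by two opposite edges, we get the same bounds for the number of characters of the Jacobian of a connected bridgeless graph needed to separate its vertices.

## 6. Proof of Theorem B

For each $k\ge3$ and each of the three classes, we construct a prime alternating diagram with fewer than $15k$ crossings and $k$ *marked* arcs whose pairwise differences are killed by $m$.

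This suffices. A Fox coloring takes at most $m$ values on the marked arcs, so $\operatorname{sep}(D)\ge\log_mk$. Also $s<15k$. Finally $s\to\infty$ as $k\to\infty$, since $\operatorname{sep}(D)\le s$.

### 6.1 Virtual links

This is a directed version of the familiar hyperelliptic graph obtained by doubling a tree.

Take a trivalent tree with $k$ leaves. Replace each internal vertex by a directed triangle, with one tree edge attached at each corner. Replace each tree edge by two opposite edges. Call the result $\Gamma$.

For adjacent vertices $u,v$ of $\Gamma$ we have $u-v\in\Delta\mathbb Z^{V(\Gamma)}$. Indeed, $\Delta\mathbf 1_S=u-v$ for the following sets $S$.

- For a tree edge $uv$, let $S$ be the side containing $u$.
- For a triangle edge $v\to u$, let $S$ consist of $u$ and the branch attached at $u$.

Hence for any two leaves $a,b$ there is an integer function $f$ on $\Gamma$ with $\Delta f=a-b$.

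Let $G$ consist of two copies of $\Gamma$ with corresponding leaves identified, and mark the leaves. It has $7k-12$ vertices, all of in-degree and out-degree 2. Using $f$ on both copies gives $\Delta f=2(a-b)$ on $G$.

It remains to check (1). If $S$ separates two leaves, each copy contains an edge leaving $S$. Otherwise we may assume, after taking the complement, that $S$ contains no leaf. A triangle corner has two edge-disjoint directed paths to leaves: one through its own branch, and one through the branch at the next corner. So $d(S)\ge2$. This proves B(1).

### 6.2 Two knots

A **clasp** is a pair of vertices $(a,b)$ joined by exactly one edge in each direction. We mark its vertex $a$.

Consider a prime alternating knot diagram with a chosen collection of clasps that are pairwise disjoint and non-adjacent. Call it **$m$-good** if, for any two marked vertices $a,a'$, there is an integer function $f$ such that

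- $\Delta f=m(a-a')$, and
- at each chosen clasp, $f$ takes equal values at the heads of the two edges leaving the clasp.

We give two examples, each with clasps $(a_i,b_i)$ for $i\in\mathbb Z/3$. The tables list the out-neighbors of each vertex and a function $f$. Substitution shows that $\Delta f=m(a_1-a_2)$ and that the second condition holds. The other pairs of marked vertices follow by cyclic symmetry. To trace a strand, note that two arcs are consecutive when they have a common out-neighbor.

**The virtual knot $B_3$, with $m=3$.**

| vertex | out-neighbors | $f$ for $i=1,2,3$ |
|---|---|---|
| $a_i$ | $b_i,\ y_i$ | $3,-2,0$ |
| $b_i$ | $a_i,\ z_i$ | $2,-1,0$ |
| $u_i$ | $a_i,\ x_i$ | $2,-1,0$ |
| $x_i$ | $b_i,\ x_{i-1}$ | $1,0,0$ |
| $y_i$ | $u_i,\ y_{i-1}$ | $1,0,0$ |
| $z_i$ | $u_i,\ z_{i-1}$ | $1,0,0$ |

The arcs occur in the order $x_i,a_i,y_{i+1},z_{i+1},b_i,u_i,x_{i+1},\dots$, so this is a knot.

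To check (1), call the subgraph on the six vertices with index $i$ a *sector*. The three sectors and the three triangles on the $x_i$, $y_i$ and $z_i$ are edge-disjoint and strongly connected. A set $S$ with $d(S)\le1$ splits at most one of these six subgraphs.

If $S$ splits no sector, an unsplit triangle forces $S=\emptyset$ or $S=V$. If it splits sector $i$, then after taking the complement we have $\emptyset\ne S\subseteq\{a_i,b_i,u_i\}$. Each of these three vertices has an edge to a triangle, and there are no loops. So $d(S)\ge2$, a contradiction.

**The classical knot $B_{21}$, with $m=21$.**

| vertex | out-neighbors | $f$ for $i=1,2,3$ |
|---|---|---|
| $a_i$ | $b_i,\ y_i$ | $15,-18,0$ |
| $b_i$ | $a_i,\ z_i$ | $8,-11,0$ |
| $x_i$ | $a_i,\ b_{i+1}$ | $2,-9,4$ |
| $y_i$ | $x_i,\ y_{i-1}$ | $1,-4,0$ |
| $z_i$ | $x_i,\ z_{i-1}$ | $1,-4,0$ |

Write $P_i$ for the $i$th clasp. Place $P_1,x_1,P_2,x_2,P_3,x_3$ in this order around the equator. Place the triangle on the $z_i$ in the northern hemisphere and the triangle on the $y_i$ in the southern one. Draw each clasp as a small bigon. This embeds the digraph in the sphere with incoming and outgoing edges alternating at each vertex.

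The arcs occur in the order $x_i,b_i,z_{i+1},y_{i+1},a_i,x_{i-1},\dots$, so this is a knot.

To check (1), note that the directed paths
$$x_i\to b_{i+1}\to z_{i+1}\to x_{i+1},\qquad x_i\to a_i\to y_i\to y_{i-1}\to y_{i+1}\to x_{i+1}$$
are edge-disjoint. So $d(S)\ge2$ if $S$ separates two of the $x_i$. Otherwise we may assume that $S$ contains no $x_i$. Every other vertex has two edge-disjoint directed paths to $\{x_1,x_2,x_3\}$. From $y_i$ or $z_i$ they end at $x_i$ and $x_{i-1}$, and from $a_i$ or $b_i$ they pass through $y_i$ and $z_i$. So again $d(S)\ge2$.

The listed orders of arcs show that both knots have the following property.

$(*)$ The strand that leaves a chosen clasp along one outgoing edge first returns to it along the other outgoing edge.

### 6.3 Gluing

Let $m\in\{3,21\}$. Let $G$ be $m$-good with at least three chosen clasps, one of which is $(a,b)$. Let $(\bar a,\bar b)$ be a chosen clasp in a new copy of $B_m$. Let $u\to a\to v$ and $\bar u\to\bar a\to\bar v$ be the edges at $a$ and $\bar a$ that are not inside these clasps.

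Form $G'$ as follows. Delete $a$ and $\bar a$, identify $b$ with $\bar b$, and add the edges $u\to\bar v$ and $\bar u\to v$. Equivalently, replace the crossing $a$ of $G$ by the tangle $B_m\setminus\{\bar a,\bar b\}$. We show that $G'$, with the remaining chosen clasps, is $m$-good.

*It is a knot diagram.* By $(*)$, the inserted tangle joins its four ends in the same pairs as the crossing it replaces. It has no closed component.

*It is classical if $G$ is classical and $m=21$.* The two incoming edges are opposite each other both around $a$ and around the removed clasp of $B_{21}$. So the matching of ends respects cyclic order, after reflecting one embedding if necessary.

*It is prime.* Let $G_1=G$, and let $G_2$ be $B_m$ with $\{\bar a,\bar b\}$ contracted to one vertex. Both are 4-edge-connected as undirected graphs. The graph $G'$ arises by deleting a vertex of degree 4 from each and joining the loose ends. Let $V_1,V_2$ be the remaining vertex sets.

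A cut of $G'$ that leaves $V_1$ or $V_2$ unsplit is a cut of $G_2$ or $G_1$, so it has at least four edges. Suppose a cut splits both. Each of the two pieces of $V_i$ has at least four boundary edges in $G_i$, and only four edges in total go to the deleted vertex. So at least two edges join these pieces. Adding over $i=1,2$ gives at least four edges.

*The required functions exist.* Let $a'\ne a$ be marked in $G$, and let $a''\ne\bar a$ be marked in $B_m$. Take functions as in the definition of $m$-good, with
$$\Delta f=m(a'-a),\qquad\Delta\bar f=m(\bar a-a''),\qquad f(b)=\bar f(\bar b)=0 .$$
The equations at the two clasps give
$$f(v)=\tfrac m3,\qquad f(a)=-\tfrac m3,\qquad\bar f(\bar v)=-\tfrac m3,\qquad\bar f(\bar a)=\tfrac m3 .$$
Use $f$ and $\bar f$ together on $G'$. The Laplacian at $u$ and $\bar u$ is unchanged, since $\bar f(\bar v)=f(a)$ and $f(v)=\bar f(\bar a)$. It is zero at $b=\bar b$, whose out-neighbors have values $m/3$ and $-m/3$.

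So this integer function has Laplacian $m(a'-a'')$, and it satisfies the condition at every remaining chosen clasp. For two marked vertices on the same side, subtract two such functions. Thus $G'$ is $m$-good.

Each gluing increases the number of marked vertices by one. It adds 15 crossings when $m=3$ and 12 when $m=21$. Starting from $B_m$, we obtain $m$-good knot diagrams with $k$ marked arcs and, respectively, $15k-27$ and $12k-21$ crossings. This proves B(2) and B(3). ∎
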